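\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\T{\mathcal{T}}
\newcommand\K{\mathcal{K}}
\newcommand\N{\mathcal{N}}
\newcommand\Loss{\mathcal{L}}
\newcommand\A{\mathbf{A}}
\newcommand\ba{\mathbf{a}}
\newcommand\h{\mathbf{h}}
\newcommand\bv{\mathbf{v}}
\newcommand\x{\mathbf{x}}
\newcommand\y{\mathbf{y}}
\newcommand\z{\mathbf{z}}
\newcommand\qc{\mathbf{q}_{\mathrm{corr}}}
\newcommand\ttau{\boldsymbol{\tau}}
\newcommand\nnu{\boldsymbol{\nu}}
\newcommand\xxi{\boldsymbol{\xi}}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\sign{\operatorname{sign}}
\newcommand\inner[2]{\langle #1,#2\rangle}
\newcommand\relu[1]{\left[#1\right]_+}

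\title{A Short Proof of the Recovery Guarantees for\\ Quantized Compressed Sensing by Rectified Linear Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jung, Maly, Palzer and Stollenwerk showed that a convex program built from rectified linear units (ReLUs) recovers all signals in a convex set from dithered, quantized subgaussian measurements. Their one-bit proof rests on the theory of random hyperplane tessellations and needs separate arguments for low and high noise. We give a short proof that uses no tessellation result and treats all noise levels at once. Convexity of the absolute value bounds the excess loss from below by a combination of four $\ell_1$-norms, which is continuous in the signal. One concentration lemma then controls both this combination and the adversarial bit corruptions. The resulting sample size interpolates between the two known regimes, and its covering radius carries no logarithmic factor. The multi-bit guarantee follows from the same lemma and the one-bit theorem.
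\end{abstract}

\section{Introduction}

Compressed sensing aims to reconstruct a structured vector $\x\in\R^n$ from few linear measurements $\inner{\ba_i}{\x}$, $i=1,\dots,m$. A digital device keeps only finitely many bits of each measurement, and in the extreme case only one. In the dithered one-bit model these bits are
\[
 q(\x)=\sign(\A\x+\ttau+\nnu)\in\{-1,1\}^m,
\]
where $\A$ has rows $\ba_i^T$, the dither $\ttau$ is known and uniformly distributed in $[-\la,\la]^m$, and $\nnu$ is unknown noise. An adversary may then change up to $\beta m$ bits, so that we observe some $\qc\in\{-1,1\}^m$ with $d_H(\qc,q(\x))\le\beta m$.

For signals in a convex set $\T$, Jung, Maly, Palzer and Stollenwerk \cite{JMPS} studied the program
\begin{equation}\label{eq:P}\tag{$P_{\qc}$}
 \min_{\z\in\T}\ \Loss_{\qc}(\z),\qquad
 \Loss_{\qc}(\z)=\frac1m\sum_{i=1}^m\relu{-(\qc)_i(\inner{\ba_i}{\z}+\tau_i)}.
\end{equation}
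They proved that one draw of $(\A,\ttau,\nnu)$ allows recovery of all $\x\in\T$ to accuracy $\rho$. The number of measurements is a complexity parameter of $\T$ times $\la/\rho$ if the noise level $\sigma$ is somewhat below $\rho$, and times $(\la/\rho)^2$ otherwise. They also obtained a multi-bit version. Our purpose is to prove these theorems more simply.

\subsection{Contribution}

\textbf{(i)} Theorem~\ref{thm:one} is a one-bit guarantee for all noise levels, with oversampling factor $\la(\rho+\sigma)/\rho^2$. It contains both parts of the one-bit theorem of \cite{JMPS}, see Corollary~\ref{cor:one}. The proof consists of a pointwise inequality, the computation of one expectation, and Lemma~\ref{lem:main}. Apart from elementary facts, we quote only symmetrization, contraction and Talagrand's comparison theorem. The last of these, which brings in the Gaussian width, is also used in \cite{JMPS}.

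\textbf{(ii)} Theorem~\ref{thm:multi} contains both parts of the multi-bit theorem of \cite{JMPS}. For accuracies below the quantizer resolution, that paper omits the proof, describing it as an adaptation of the one-bit argument. We deduce this case from the statement of Theorem~\ref{thm:one}.

\subsection{Related Work (One-Bit)}

The closest work is \cite{JMPS}, which contains the only earlier proof of these guarantees that we know of. It builds on the results of Dirksen and Mendelson \cite{DM}. For low noise, it counts the hyperplanes that separate two points with a margin, shows that this count is stable under perturbation, and bounds the sign changes caused by noise. For high noise, it combines chaining with a uniform count of the sign changes between a signal and a nearby net point. We need none of these counts. From \cite{JMPS} we keep the reduction to pairs at distance exactly $\rho$, and the observation that averaging over the dither makes the loss almost quadratic.

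Later work treats other decoders. Chen and Yuan \cite{CY} analyze projected gradient descent for the same loss through a covering argument for its subgradients. For the generalized Lasso, Genzel and Stollenwerk \cite{GS} replace a discontinuous quantizer by Lipschitz approximations, and Abdalla, Balan and Chen \cite{ABC} improve the resulting uniform rates by a covering argument. Our use of a continuous surrogate is in the spirit of \cite{GS}, but here it is an exact lower bound and there is no approximation error to control.

The ingredients of our proof are classical. Plan and Vershynin \cite{PV} used symmetrization and contraction to control $\ell_1$-norms in their work on tessellations. Subtracting the linear part of an $\ell_1$-loss is standard in median regression \cite{Pollard}. The independence that comes from reducing a uniform dither modulo its range is the basic fact of dithered quantization \cite{GrSt}. Finally, a union bound over sign vectors is a usual route to bounds on the largest coordinates of $\A\h$, such as those in \cite{DM}.

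\subsection{Related Work (Multi-Bit)}

Dithered uniform quantizers have been analyzed for projected back projection \cite{XJ}, for the ReLU program \cite{JMPS}, and for projected gradient descent \cite{CY}. The principle that a multi-bit quantizer acts like a one-bit quantizer on nearby points appears in both \cite{JMPS} and \cite{CY}; we turn it into an exact reduction. Above the quantizer resolution, our argument is an instance of Mendelson's small-ball method \cite{Men}.

\subsection{A first intuition}

The obstacle to uniform recovery is that $q(\x)$ is discontinuous in $\x$. However, $q(\x)$ enters the excess loss only through the vector $\A^Tq(\x)$, which is a subgradient at $\x$ of the convex function $\y\mapsto\|\A\y+\ttau+\nnu\|_1$. A subgradient is dominated by a difference quotient. Coordinatewise, this says
\begin{equation}\label{eq:key}
 \sign(r)\,v\le 2\,|r+v/2|-2\,|r|\qquad\text{for all } r,v\in\R,
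\end{equation}
which is the inequality $\sign(r)(r+v/2)\le|r+v/2|$ rearranged. Using \eqref{eq:key} removes the discontinuity, and it costs only about half of the expected excess loss.

What remains is a sum of Lipschitz functions. Within distance about $\rho$ of a fixed point, only a fraction of about $(\rho+\sigma)/\la$ of the summands is active, so the fluctuations are small. Lemma~\ref{lem:main} makes this precise.

\subsection{Outline}

Section~\ref{sec:results} states the results and compares them with \cite{JMPS}. Section~\ref{sec:proofs} contains the proofs.

\subsection{Notation}

We write $\relu{s}=\max\{s,0\}$ and $\sign(0)=1$. The Euclidean unit ball is $B_2^n$, the Hamming distance is $d_H$, and $\|\cdot\|_{\psi_2}$ is the subgaussian norm. The covering number $\N(\T,\eps)$ is the least number of Euclidean balls of radius $\eps$ that cover $\T$. The Gaussian width is $w_*(\K)=\E\sup_{\h\in\K}|\inner{\mathbf g}{\h}|$, with $\mathbf g$ standard Gaussian, and we abbreviate
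\[
 W(\rho)=\rho^{-2}\,w_*\big((\T-\T)\cap\rho B_2^n\big)^2 .
\]
All constants, including those hidden in $\lesssim$ and $\gtrsim$, are positive and depend only on the parameter $L$ introduced below. In the proofs, $C$ and $c$ may change from line to line.

\section{Main Results}\label{sec:results}

Throughout, $\A$, $\ttau$ and $\nnu$ are independent and satisfy the following assumptions.
\begin{itemize}
\item The rows $\ba_i$ are independent copies of a symmetric random vector $\ba$ such that, for all $\h\in\R^n$ and $p\ge1$,
\begin{equation}\label{eq:rows}
 \|\inner{\ba}{\h}\|_{L^p}\le L\sqrt p\,\|\h\|_2,\qquad \E\inner{\ba}{\h}^2\ge\tfrac12\|\h\|_2^2 .
\end{equation}
\item The $\tau_i$ are independent copies of a variable $\tau$ that is uniform on $[-\la,\la]$.
\item The $\nu_i$ are independent copies of a mean-zero variable $\nu$ with $\|\nu\|_{L^p}\le L\sqrt p\,\sigma$ for all $p\ge1$, where $\sigma=\|\nu\|_{L^2}$.
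\end{itemize}
This is the model of \cite{JMPS}, except that isotropy, $\E\inner{\ba}{\h}^2=\|\h\|_2^2$, is relaxed to a lower bound. We use this freedom in the multi-bit proof.

\subsection{One-Bit Quantization}

We say that \emph{$\rho$-recovery holds} if, for all $\x\in\T$ and all $\qc\in\{-1,1\}^m$ with $d_H(\qc,q(\x))\le\beta m$, every minimizer $\x^\#$ of \eqref{eq:P} satisfies $\|\x^\#-\x\|_2\le\rho$.

\begin{theorem}\label{thm:one}
There are constants $C_1,C_2\ge1$ and $c_1,c_2>0$ with the following property. Let $\T\subset RB_2^n$ be convex, $\rho\in(0,R]$ and $\beta\in(0,1)$. Suppose that
\[
 \la\ge C_1(R+\sigma)\sqrt{\log(e+\sigma/\rho)},\qquad \beta\log(e/\beta)\le c_1\rho/\la,
\]
and
\begin{equation}\label{eq:m}
 m\ge C_2\,\frac{\la(\rho+\sigma)}{\rho^2}\,\big(W(\rho)+\log\N(\T,\rho)\big).
\end{equation}
Then $\rho$-recovery holds with probability at least $1-2\exp\big(-c_2m\rho^2/(\la(\rho+\sigma))\big)$.
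\end{theorem}

\paragraph{Two regimes.} Specializing Theorem~\ref{thm:one} gives the one-bit theorem of \cite{JMPS}.

\begin{corollary}[{\cite[Theorem 1]{JMPS}}]\label{cor:one}
Let $\T\subset RB_2^n$ be convex, $\rho\in(0,R]$, $\la\ge e\rho$ and $\beta\log(e/\beta)\le c_1\rho/\la$. Put $\ell=\log(e\la/\rho)$.
\begin{enumerate}
\item[(i)] Suppose $\sigma\le\rho/\sqrt\ell$, $\la\gtrsim R$ and $m\gtrsim(\la/\rho)\big(W(\rho)+\log\N(\T,\rho/\sqrt\ell)\big)$. Then $\rho$-recovery holds with probability at least $1-2\exp(-cm\rho/\la)$.
\item[(ii)] Suppose $\sigma\ge\rho/\sqrt\ell$, $\la\gtrsim(R+\sigma)\sqrt{\log(\la/\rho)}$ and $m\gtrsim(\la/\rho)^2\big(W(\rho)+\log\N(\T,\rho/\ell)\big)$. Then $\rho$-recovery holds with probability at least $1-2\exp(-cm(\rho/\la)^2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both covering numbers are at least $\N(\T,\rho)$. In (i) we have $\sigma\le\rho\le R$. In (ii) we have $\la\ge e(\rho+\sigma)$ once the implicit constant is at least $e$, so $\rho+\sigma\le\la$ and $e+\sigma/\rho\le\la/\rho$. In each case Theorem~\ref{thm:one} applies and gives the stated probability.
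\end{proof}

The assumption $\la\ge e\rho$ is automatic in (i) and tacit in part (ii) of \cite[Theorem 1]{JMPS}. It only excludes the degenerate range in which $\log(\la/\rho)$ is close to zero or negative.

\paragraph{Sparse recovery.} For $\T=\sqrt sB_1^n\cap B_2^n$, the bound $w_*(\T)^2\lesssim s\log(2n/s)$ and Sudakov's inequality give $W(\rho)+\log\N(\T,\rho)\lesssim\rho^{-2}s\log(2n/s)$. If $\sigma\le\rho\le1$ and $\la$ is a large constant, then $m\gtrsim\rho^{-3}s\log(2n/s)$ measurements suffice. This saves a factor $\log(1/\rho)$ over \cite{JMPS}. Chen, Mazumdar and Yuan \cite{CMY} recently showed that the exponent $3$ cannot be improved in general.

\subsection{Multi-Bit Quantization}

Now let $\ba$ be isotropic, $\nnu=\mathbf0$ and $\la=\Delta$. For a bit depth $B$ put $J=2^{B-1}-1$. The observations are $Q(\x)_{i,j}=\sign(\inner{\ba_i}{\x}+\tau_i+j\Delta)$ for integers $|j|\le J$, and the program is
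\begin{equation}\label{eq:PQ}\tag{$P_Q$}
 \min_{\z\in\T}\ \Loss_{Q(\x)}(\z),\qquad
 \Loss_{Q(\x)}(\z)=\frac1m\sum_{i=1}^m\sum_{|j|\le J}\relu{-Q(\x)_{i,j}(\inner{\ba_i}{\z}+\tau_i+j\Delta)}.
\end{equation}

\begin{theorem}\label{thm:multi}
There are constants $\Gamma\ge1$ and $c_3,c_4\in(0,1)$ with the following property. Let $\T\subset RB_2^n$ be convex and $\Gamma R\le(J-\frac12)\Delta$. Suppose that either
\begin{enumerate}
\item[(i)] $\rho\ge2\Delta$ and $m\gtrsim W(\rho)+R^{-2}w_*(\T)^2$, or
\item[(ii)] $0<\rho<2\Delta$ and $m\gtrsim(\Delta/\rho)\big(W(\rho)+\log\N(\T,c_3\rho)\big)$.
\end{enumerate}
Then, with probability at least $1-2\exp(-c_4m\min\{1,\rho/\Delta\})$, for all $\x\in\T$ every minimizer $\x^\#$ of \eqref{eq:PQ} satisfies $\|\x^\#-\x\|_2\le\rho$.
\end{theorem}

\paragraph{Two regimes.} In \cite{JMPS}, part (i) is stated for $\rho\ge C\Delta$ with a numerical constant $C$. Part (ii) is stated there for $\rho<\Delta$, with the smaller covering radius $c\rho/\sqrt{\log(e\Delta/\rho)}$. Both statements are contained in Theorem~\ref{thm:multi}.

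\section{Proofs}\label{sec:proofs}

Both theorems are trivial if $\T$ has diameter at most $\rho$. We therefore assume that the diameter exceeds $\rho$. Then $\rho<2R$, and the convex set $\T-\T$ contains a vector of length $\rho$, so
\begin{equation}\label{eq:W}
 W(\rho)\ge2/\pi .
\end{equation}

\subsection{Proof of Theorem \ref{thm:one}}

We first recall three standard inequalities, then prove the concentration lemma, and finally prove the theorem.

\subsubsection{Probabilistic Tools}

Let $\eps_1,\dots,\eps_m$ be independent random signs, independent of everything else, and let $f:[0,\infty)\to[0,\infty)$ be convex and increasing.
\begin{itemize}
\item \textbf{Symmetrization} \cite[Lemma 6.3]{LT}. For independent integrable processes $X_1,\dots,X_m$,
\[
 \E f\Big(\sup_{\h}\Big|\sum_i\big(X_i(\h)-\E X_i(\h)\big)\Big|\Big)\le\E f\Big(2\sup_{\h}\Big|\sum_i\eps_iX_i(\h)\Big|\Big).
\]
\item \textbf{Contraction} \cite[Theorem 4.12]{LT}. If $V\subset\R^m$ is bounded and the functions $\phi_i$ are $1$-Lipschitz with $\phi_i(0)=0$, then
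\[
 \E f\Big(\sup_{\bv\in V}\Big|\sum_i\eps_i\phi_i(v_i)\Big|\Big)\le\E f\Big(2\sup_{\bv\in V}\Big|\sum_i\eps_iv_i\Big|\Big).
\]
\item \textbf{Talagrand's comparison theorem} (\cite{Tal} with \cite[Theorem 3.2]{Dir}; see also \cite[Section 8.6]{Ver}). If $\K\subset rB_2^n$ and a random vector $\mathbf X$ satisfies $\|\inner{\mathbf X}{\h}\|_{\psi_2}\le b\|\h\|_2$ for all $\h$, then for all $u\ge0$,
\[
 \Pr\Big(\sup_{\h\in\K}|\inner{\mathbf X}{\h}|>Cb\,(w_*(\K)+ru)\Big)\le2e^{-u^2}.
\]
\end{itemize}

\subsubsection{A Concentration Lemma}

\begin{lemma}\label{lem:main}
Let $\K\subset3B_2^n$ and $d=1+w_*(\K)^2$. Let $(\ba_i,t_i,\phi_i)$, $i\le m$, be i.i.d.\ triples in which $t_i\ge0$ is independent of $\ba_i$, and $\phi_i:\R\to\R$ is a random $1$-Lipschitz function vanishing on $[-t_i,t_i]$. Put
\[
 G(\h)=\sum_{i=1}^m\phi_i(\inner{\ba_i}{\h}),\qquad Z=\sup_{\h\in\K}|G(\h)-\E G(\h)|.
\]
Then for $0<\kappa\le\frac14$ and $s>0$,
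\[
 \Pr(Z>s)\le\exp\big(-\kappa s+Cd+Cm\,\E\min\{\kappa^2,e^{-t_1}\}\big).
\]
\end{lemma}

Note that $\phi_i$ may depend on $\ba_i$; only $t_i$ has to be independent of it.

\begin{proof}
Write $\|\y\|_\K=\sup_{\h\in\K}|\inner{\y}{\h}|$. For fixed $\xxi\in\R^m$, Hoeffding's inequality shows that the comparison theorem applies to $\A^T\xxi$ with $b\lesssim\|\xxi\|_2$. Thus there is a random variable $Y\ge0$ with $\Pr(Y>u)\le2e^{-u^2}$ and
\[
 \|\A^T\xxi\|_\K\le C\|\xxi\|_2\,(w_*(\K)+Y)\le C^2\|\xxi\|_2^2+\tfrac12w_*(\K)^2+\tfrac12Y^2 .
\]
Since $\E e^{Y^2/2}\le3$, we obtain
\begin{equation}\label{eq:mgf}
 \E\exp\|\A^T\xxi\|_\K\le\exp\big(Cd+C\|\xxi\|_2^2\big).
\end{equation}

Let $I=\{i:e^{-t_i}\ge\kappa^2\}$ and
\[
 Z'=\sup_{\h\in\K}\Big|\sum_{i\in I}\eps_i\phi_i(\inner{\ba_i}{\h})\Big|,\qquad
 Z''=\sup_{\h\in\K}\sum_{i\notin I}\relu{|\inner{\ba_i}{\h}|-t_i}.
\]
We have $|\phi_i(v)|\le\relu{|v|-t_i}$. Symmetrization, convexity of the exponential and $4\kappa\le1$ therefore give
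\[
 \E e^{\kappa Z}\le\E e^{2\kappa(Z'+Z'')}\le\tfrac12\E e^{4\kappa Z'}+\tfrac12\E e^{Z''}.
\]
Let $\E_t$ denote expectation conditional on $t_1,\dots,t_m$. This conditioning fixes $I$ and does not change the law of $\A$. By contraction and \eqref{eq:mgf},
\[
 \E_te^{4\kappa Z'}\le\E_t\exp\Big\|8\kappa\sum_{i\in I}\eps_i\ba_i\Big\|_\K\le e^{Cd}\prod_{i\in I}e^{C\kappa^2}.
\]
Next, $Z''\le\max_{\xxi}\big(\|\A^T\xxi\|_\K-\sum_i|\xi_i|t_i\big)$, where $\xxi$ ranges over the vectors in $\{-1,0,1\}^m$ that vanish on $I$. Bounding the maximum of the exponentials by their sum and using \eqref{eq:mgf} again,
\[
 \E_te^{Z''}\le e^{Cd}\sum_{\xxi}\prod_{i\notin I}e^{|\xi_i|(C-t_i)}=e^{Cd}\prod_{i\notin I}\big(1+2e^{C-t_i}\big).
\]
By the definition of $I$, both bounds are at most $e^{Cd}\prod_{i=1}^m\big(1+C\min\{\kappa^2,e^{-t_i}\}\big)$ with a larger $C$. Average over the independent $t_i$, use $1+u\le e^u$, and apply Markov's inequality.
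\end{proof}

\subsubsection{Proof of Theorem \ref{thm:one}}

Dividing $\T$, $\ttau$ and $\nnu$ by $\rho$, we may assume $\rho=1\le R$. It suffices to show that
\begin{equation}\label{eq:goal}
 \Loss_{\qc}(\z)>\Loss_{\qc}(\x)\quad\text{whenever }\x,\z\in\T,\ \|\z-\x\|_2=1,\ d_H(\qc,q(\x))\le\beta m .
\end{equation}
Indeed, if a minimizer had distance more than $1$ from $\x$, then by convexity the point $\z$ at distance $1$ from $\x$ on the segment between them would violate \eqref{eq:goal}.

Put $\K=(\T-\T)\cap3B_2^n$ and $d=1+w_*(\K)^2$. Convexity gives $\K\subset3\big((\T-\T)\cap B_2^n\big)$, so $d\lesssim W(1)$ by \eqref{eq:W}. Fix $\eta=1/400$.

\paragraph{Step 1: a continuous lower bound.}
Let $\Phi(\y)=\|\A\y+\ttau\|_1$ and $\Psi(\y)=\|\A\y+\ttau+\nnu\|_1$. With $t=\log(1/\beta)$, define
\begin{align*}
 F(\x,\z)&=\Phi(\z)-\Phi(\x)-2\Psi\Big(\frac{\x+\z}2\Big)+2\Psi(\x),\\
 D(\h)&=\beta mt+\sum_{i=1}^m\relu{|\inner{\ba_i}{\h}|-t}.
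\end{align*}
Let $\x,\z,\qc$ be as in \eqref{eq:goal} and $\bv=\A(\z-\x)$. Since $2\relu{-qs}=|s|-qs$ for $q=\pm1$,
\[
 2m\big(\Loss_{\qc}(\z)-\Loss_{\qc}(\x)\big)=\Phi(\z)-\Phi(\x)-\inner{q(\x)}{\bv}-\inner{\qc-q(\x)}{\bv}.
\]
Apply \eqref{eq:key} to each coordinate of $\inner{q(\x)}{\bv}$. The last inner product has at most $\beta m$ nonzero terms, each at most $2t+2\relu{|v_i|-t}$. Hence
\begin{equation}\label{eq:lower}
 2m\big(\Loss_{\qc}(\z)-\Loss_{\qc}(\x)\big)\ge F(\x,\z)-2D(\z-\x).
\end{equation}

\paragraph{Step 2: the mean of $F$.}
The function $H(s)=\E|s+\tau|$ has derivative $H'(s)=\max\{-1,\min\{1,s/\la\}\}$. Fix $\x,\z\in\T$ at distance $1$ and put $s=\inner{\ba}{\x}$, $v=\inner{\ba}{\z-\x}$. Averaging first over the dither,
\[
 \frac1m\E F(\x,\z)=\E\int_0^1\big(H'(s+\theta v)-H'(s+\nu+\theta v/2)\big)\,v\,d\theta .
\]
The difference of derivatives lies between $0$ and $(\theta v/2-\nu)/\la$. It equals the latter outside the event $\mathcal B=\{|s|+|v|+|\nu|>\la\}$. Using $\E v^2\ge\frac12$, $\E\nu v=0$ and the Cauchy--Schwarz inequality,
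\[
 \frac\la m\E F(\x,\z)\ge\E\Big(\frac{v^2}4-\nu v\Big)-\E\big[(v^2+|\nu v|)\mathbf 1_{\mathcal B}\big]\ge\frac18-C(1+\sigma)\Pr(\mathcal B)^{1/2}.
\]
The variable $|s|+|v|+|\nu|$ has subgaussian norm at most $C(R+\sigma)$. The assumption on $\la$ thus gives $\Pr(\mathcal B)\le2(e+\sigma)^{-cC_1^2}$. For $C_1$ large enough,
\begin{equation}\label{eq:mean}
 \E F(\x,\z)\ge\frac m{16\la}=\frac{25\eta m}\la .
\end{equation}

\paragraph{Step 3: the fluctuations of $F$.}
Cover $\T$ by $\N(\T,1)$ unit balls and pick a point of $\T$ in each. This gives a set $N\subset\T$ such that every $\x\in\T$ is within distance $2$ of some $\x_0\in N$. Fix $\x_0\in N$ and put $u_i=\inner{\ba_i}{\x_0}+\tau_i$. For $k\in\{0,1\}$ define
\[
 \phi_i^k(v)=\tfrac12\big(|u_i+k\nu_i+v|-|u_i+k\nu_i|-\sign(u_i+\nu_i)\,v\big),\qquad
 G_k(\h)=\sum_{i=1}^m\phi^k_i(\inner{\ba_i}{\h}),
\]
and $Z_k=\sup_{\h\in\K}|G_k(\h)-\E G_k(\h)|$. Let $\x,\z\in\T$ with $\|\x-\x_0\|_2\le2$ and $\|\z-\x\|_2=1$, and let $\y=(\x+\z)/2\in\T$. Then
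\[
 F(\x,\z)=2G_0(\z-\x_0)-2G_0(\x-\x_0)-4G_1(\y-\x_0)+4G_1(\x-\x_0),
\]
because the terms containing $\sign(u_i+\nu_i)$ cancel. All four arguments lie in $\K$, so
\begin{equation}\label{eq:fluct}
 |F(\x,\z)-\E F(\x,\z)|\le4Z_0+8Z_1 .
\end{equation}

The function $\phi_i^k$ is $1$-Lipschitz. It vanishes at $0$, and whenever $|v|+|\nu_i|<|u_i|$, since then $u_i+k\nu_i+v$, $u_i+k\nu_i$ and $u_i+\nu_i$ have the same sign. Let $U_i\in[-\la,\la)$ be the residue of $u_i$ modulo $2\la$. Then $|U_i|\le|u_i|$, and $U_i$ is uniformly distributed and independent of $(\ba_i,\nu_i)$. Hence Lemma~\ref{lem:main} applies with $t_i=\relu{|U_i|-|\nu_i|}$, and
\[
 \E\min\{\kappa^2,e^{-t_1}\}\le\frac1\la\,\E\int_0^\infty\min\big\{\kappa^2,e^{-\relu{r-|\nu|}}\big\}\,dr
 \le\frac{\kappa^2}\la\Big(1+\sigma+2\log\frac1\kappa\Big).
\]
Take $\kappa=\kappa_0/(1+\sigma)$ with $\kappa_0\le\frac14$. Then $\kappa\big(1+\sigma+2\log\frac1\kappa\big)\le\kappa_0+2\kappa_0\log\frac1{\kappa_0}$, which tends to $0$ with $\kappa_0$. For a small enough constant $\kappa_0$, the lemma therefore yields
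\begin{equation}\label{eq:tail}
 \Pr\Big(Z_k>\frac{\eta m}\la\Big)\le\exp\Big(Cd-\frac{\kappa\eta m}{2\la}\Big).
\end{equation}

\paragraph{Step 4: the corrupted bits.}
For $\h\in\K$ we have $\E\relu{|\inner{\ba}{\h}|-t}\le e^{-t}\,\E e^{|\inner{\ba}{\h}|}\le C\beta$. Hence $\E D(\h)\le Cm\beta\log(e/\beta)\le\eta m/\la$ if $c_1$ is small. Apply Lemma~\ref{lem:main} with $t_i=t$, $\phi_i(v)=\relu{|v|-t}$ and parameter $\frac14$. Again for $c_1$ small,
\begin{equation}\label{eq:corr}
 \Pr\Big(\sup_{\h\in\K}D(\h)>\frac{2\eta m}\la\Big)\le\exp\Big(-\frac{\eta m}{4\la}+Cd+C\beta m\Big)\le\exp\Big(Cd-\frac{\kappa\eta m}{2\la}\Big).
\end{equation}

\paragraph{Conclusion.}
Take a union bound over the event in \eqref{eq:corr} and the $2|N|$ events in \eqref{eq:tail}. By \eqref{eq:m} with $C_2$ large, their total probability is at most $\exp(-\kappa\eta m/(4\la))$, which has the required form. Outside these events, \eqref{eq:lower}, \eqref{eq:mean} and \eqref{eq:fluct} give, for all $\x,\z,\qc$ as in \eqref{eq:goal},
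\[
 2m\big(\Loss_{\qc}(\z)-\Loss_{\qc}(\x)\big)\ge(25-12-4)\,\frac{\eta m}\la>0 .
\]
This proves \eqref{eq:goal} and the theorem.\qed

\subsection{Proof of Theorem \ref{thm:multi}}

The function $\Loss_{Q(\x)}$ is convex and nonnegative, and it vanishes at $\x$. It therefore vanishes on the whole segment from $\x$ to any minimizer $\x^\#$. So it suffices to exclude, for some $\delta\in(0,\rho]$, all pairs $\x,\z\in\T$ with
\begin{equation}\label{eq:pair}
 \|\z-\x\|_2=\delta\qquad\text{and}\qquad\Loss_{Q(\x)}(\z)=0 .
\end{equation}

\subsubsection{Above the Quantizer Resolution}

Rescale so that $\rho=1$, and take $\delta=1$. Then $\Delta\le\frac12<R$. Let $\psi(v)=\min\{\relu{|v|-\frac12},1\}$. By the Paley--Zygmund inequality there is a constant $\gamma\in(0,1)$ such that
\[
 \E\psi(\inner{\ba}{\h})\ge\tfrac14\Pr\big(|\inner{\ba}{\h}|\ge\tfrac34\big)\ge\gamma\qquad\text{for all unit vectors }\h .
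\]
Also $\E|\inner{\ba}{\x}|\le R$ for $\x\in\T$. Apply Lemma~\ref{lem:main} with $t_i=0$, $s=\gamma m/2$ and a small constant $\kappa$, once to $\psi$ on $(\T-\T)\cap B_2^n$ and once to $|\cdot|$ on $R^{-1}\T$. By \eqref{eq:W} and the assumption on $m$, with probability at least $1-2e^{-cm}$ we have
\begin{equation}\label{eq:two}
 \sum_{i=1}^m\psi(\inner{\ba_i}{\z-\x})\ge\frac{\gamma m}2\qquad\text{and}\qquad\sum_{i=1}^m|\inner{\ba_i}{\x}|\le2mR
\end{equation}
for all $\x,\z\in\T$ at distance $1$.

Suppose that \eqref{eq:pair} holds. If $|\inner{\ba_i}{\x}|<(\Gamma-1)R$, then $|\inner{\ba_i}{\x}+\tau_i|<J\Delta$, so this measurement lies between two consecutive thresholds. Zero loss puts $\inner{\ba_i}{\z}+\tau_i$ in the same closed interval. Hence $|\inner{\ba_i}{\z-\x}|\le\Delta\le\frac12$ and $\psi(\inner{\ba_i}{\z-\x})=0$. Since $\psi\le1$, it follows for every $i$ that
\[
 \psi(\inner{\ba_i}{\z-\x})\le\frac{|\inner{\ba_i}{\x}|}{(\Gamma-1)R}.
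\]
Summing over $i$ contradicts \eqref{eq:two} once $\Gamma>1+4/\gamma$. This proves (i).\qed

\subsubsection{Below the Quantizer Resolution}

Put $r=\rho/(12C_1)$, $\delta=2r$ and $c_3=1/(24C_1)$. Choose an $r$-net $N\subset\T$ with $|N|\le\N(\T,r/2)=\N(\T,c_3\rho)$, and fix $\x_0\in N$. For each $i$, let $j_i$ be the integer for which
\[
 \tau_i':=\inner{\ba_i}{\x_0}+\tau_i+j_i\Delta\in[-\Delta/2,\Delta/2),
 \qquad\text{and put}\qquad
 \ba_i':=\ba_i\,\mathbf 1_{\{|\inner{\ba_i}{\x_0}|<\Gamma R\}} .
\]
Then $\tau_i'$ is uniform on this interval and independent of $\ba_i$. The vector $\ba_i'$ is symmetric and satisfies the first bound in \eqref{eq:rows}. If $\Gamma\ge8L^2$ it also satisfies the second, because for unit vectors $\h$ the Cauchy--Schwarz and Chebyshev inequalities give
\[
 \E\inner{\ba_i'}{\h}^2\ge1-\|\inner{\ba}{\h}\|_{L^4}^2\Pr\big(|\inner{\ba}{\x_0}|\ge\Gamma R\big)^{1/2}\ge1-4L^2/\Gamma .
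\]

Apply Theorem~\ref{thm:one}, without noise or corruptions, to the measurements $(\ba_i',\tau_i')$ and the convex set $\T'=(\T-\x_0)\cap3rB_2^n$, with radius $3r$, accuracy $r$ and $\la=\Delta/2\ge3C_1r$. The width and covering terms for $\T'$ are at most $CW(\rho)$ and $\log\N(\T,c_3\rho)$, so the assumption on $m$ gives \eqref{eq:m}. It also allows a union bound over $N$. Thus, with probability at least $1-2\exp(-cm\rho/\Delta)$, $r$-recovery holds in all $|N|$ of these one-bit problems.

Suppose that on this event \eqref{eq:pair} holds. Choose $\x_0\in N$ within distance $r$ of $\x$, so that $\x-\x_0$ and $\z-\x_0$ lie in $\T'$. Consider the one-bit loss for the signal $\x-\x_0$, evaluated at $\z-\x_0$. If $\ba_i'=\mathbf0$, its $i$-th term is zero. Otherwise $|j_i|\Delta<\Gamma R+\frac32\Delta\le(J+1)\Delta$, so $|j_i|\le J$, and
\[
 \inner{\ba_i'}{\y-\x_0}+\tau_i'=\inner{\ba_i}{\y}+\tau_i+j_i\Delta\qquad\text{for all }\y\in\R^n .
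\]
The $i$-th term then equals the $(i,j_i)$ term of $\Loss_{Q(\x)}(\z)$, which is zero as well. So $\z-\x_0$ minimizes the one-bit loss over $\T'$. By $r$-recovery, $\|\z-\x\|_2\le r<\delta$, contradicting \eqref{eq:pair}. This proves (ii).\qed

\end{document}
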